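\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathtt{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Krohn--Rhodes decompositions of single-use transducers over arbitrary atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
\subsection*{The single-use restriction}

Automata over infinite alphabets are fragile. A small change to a model, such as
reversing the direction of its head, usually changes what it can do. An
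exception is the class of \emph{single-use} machines, in which reading a
register erases it. Earlier work on this class falls into three parts:
\begin{enumerate}
\item \textbf{Orbit-finite monoids.} These were introduced in \cite{Boj13} and
studied further in \cite{CLP15}. They give an algebraic notion of regularity for
alphabets built from \emph{atoms}.
\item \textbf{Machines over equality atoms.} For atoms that can only be compared
for equality, Boja\'nczyk and Stefa\'nski \cite{BS20} proved that one-way
single-use automata, two-way single-use automata and orbit-finite monoids are
equivalent. They also gave Krohn--Rhodes decompositions of single-use Mealy
machines and two-way transducers. Stefa\'nski's thesis \cite{Ste24} adds an
algebraic model for Mealy machines, the \emph{local semigroup transductions}.
\item \textbf{Machines over other atoms.} Boja\'nczyk, Nguy\~{\^e}n and
Stefa\'nski \cite{BNS24} build single-use function spaces over any relational
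structure, and decide emptiness of two-way automata under further assumptions.
They point out that the Krohn--Rhodes construction of \cite{BS20,Ste24} does not
work once the atoms have more structure than equality. Other atoms, and ordered
atoms in particular, are Problem~6 in the list that closes
\cite{Ste24}.\footnote{The thesis mentions ongoing work with Nathan Lhote on the
ordered case. We are not aware of a published outcome.}
\end{enumerate}

\subsection*{Other atoms}

The known proof of the decomposition theorem translates a machine into an
orbit-finite semigroup, and continues by induction on the $\J$-height of this
semigroup. Over equality atoms the height is always finite. Over
$(\mathbb Q,<)$ it need not be, as the semigroup $(\mathbb Q,\max)$ shows, and
over a structure without automorphisms orbit-finiteness says nothing useful.
We give a different proof, which works directly on the machine and needs no
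property of the atoms.

\subsection*{Contributions}

We prove the following for \emph{every} relational structure of atoms:
\begin{enumerate}
\item Single-use Mealy machines compute exactly the compositions of prime
functions (Theorem~\ref{thm:kr}).
\item They compute exactly the functions induced by local semigroup
transductions over the generic structure with the same relation symbols
(Corollary~\ref{cor:generic}). Over $(\mathbb Q,<)$, and over free amalgamation
structures such as the random graph, no detour is needed: they compute exactly
the local semigroup transductions of finite $\J$-height (Theorem~\ref{thm:alg}).
\item Every composition of left-to-right and right-to-left machines collapses to
one pass in each direction, provided that the last position is marked. The mark
is necessary (Theorem~\ref{thm:em}). This settles Problem~5 of \cite{Ste24}, and
is new already for equality atoms.
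\item One-way and two-way automata are equivalent, and two-way transducers
compute exactly the compositions of two-way primes (Theorem~\ref{thm:two}).
\end{enumerate}
For equality atoms, the first two items are Theorems~8 and~9 of \cite{Ste24}. We
also answer Problem~4 of \cite{Ste24} in the negative (Example~\ref{ex:nonpoly}).

\section{Single-use Mealy machines over arbitrary atoms}

In this section we define the model and prepare two tools for working with it.
Fix an infinite set $\A$ of \emph{atoms}, with any family of relations of finite
arity that includes equality.

A \emph{polynomial set} is a set of the form $\A^{k_1}+\dots+\A^{k_n}$, so each
element consists of a \emph{tag} and a tuple of atoms. Up to the evident
bijections, these sets are closed under $+$ and $\times$. A function between
polynomial sets is \emph{definable} if for each input tag it is given by a finite
binary decision tree. Inner nodes test a relation on input atoms, and leaves give
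an output tag and a tuple of input atoms.

\begin{definition}\label{def:mealy}
A \emph{single-use Mealy machine} has polynomial alphabets $\Sigma$ and $\Gamma$,
and a polynomial set of states $Q$. The tags of $Q$ are called \emph{control
states} and its coordinates are called \emph{registers}. The initial state is a
control state without registers. The transition function
$\Sigma\times Q\to Q\times\Gamma$ is given by decision trees that satisfy:
\begin{quote}
if a register occurs in the new state at the end of a branch, then this is its
only occurrence on that branch.
\end{quote}
Such a register \emph{survives} the step, and the others are \emph{lost}. The
machine is \emph{strict} if every register occurs at most once on each branch.
\end{definition}

A machine computes a length-preserving function $\Sigma^*\to\Gamma^*$. Over
equality atoms, definable means equivariant, and strict machines are those of
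\cite{Ste24}. In constructions we describe transitions only for the situations
that actually arise.\footnote{Elsewhere a machine erases its registers and
outputs an error tag. The tag is removed at the end: the original input is kept
on a separate track, and an error above the letter $a$ is replaced by the value
of the target function on the one-letter word $a$, which is definable.}

\subsection{Bounded use}

\begin{lemma}\label{lem:copies}
Let $\M$ be as in Definition~\ref{def:mealy}, but without the condition on
branches. Suppose that its registers are divided into levels $1,\dots,L$, and:
\begin{enumerate}
\item a stored value may be moved inside its level and copied to higher levels,
but it is never duplicated inside its level or passed to a lower one;
\item each stored value is read (tested, output or copied) in at most $K$ steps.
\end{enumerate}
Then $\M$ is equivalent to a strict single-use machine.
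\end{lemma}
\begin{proof}
Let $N$ bound the number of occurrences of registers on a branch. Store each new
value of level $l$ in $(KN)^{L-l+1}$ copies, and count the remaining copies in
the control state. A step that reads the value spends at most $N(KN)^{L-l}$ of
them.
\end{proof}
In particular, every single-use machine is equivalent to a strict one.

\subsection{Symbolic runs}

Start a machine in some control state, with \emph{unknowns} $x_1,\dots,x_d$ in
its registers. Atoms loaded later are \emph{known}. A test is \emph{open} if it
mentions an unknown. Answer the open tests, in order, by the bits of a string
called the \emph{guess}, and evaluate all other tests normally. We call the
result a \emph{symbolic run}. Every step with an open test loses an unknown, so
the number of open tests is bounded independently of the input. We take guesses
to have this length, and so there are finitely many of them.

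\section{Krohn--Rhodes decomposition}

The \emph{prime functions} are the same as in \cite{BS20,Ste24}, except that
homomorphisms may test the relations of $\A$:
\begin{enumerate}
\item letter-to-letter homomorphisms given by definable functions;
\item functions computed by Mealy machines over finite alphabets;
\item \emph{atom propagation}
$(\A+\{\downarrow,\epsilon\})^*\to(\A+\epsilon)^*$. It outputs $a$ at a position
labelled $\downarrow$ if the nearest non-$\epsilon$ letter to the left is the
atom $a$. At all other positions it outputs $\epsilon$.
\end{enumerate}
A \emph{composition of primes} is built from these by sequential composition
$g\circ f$ and parallel composition $f\times g$. The latter applies $f$ and $g$
to the two tracks of a word of pairs.

\begin{theorem}\label{thm:kr}
Over every relational structure of atoms, single-use Mealy machines compute
exactly the compositions of primes.
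\end{theorem}

\subsection{Compositions of primes $\subseteq$ Single-use Mealy machines}

Each prime is computed by a machine, and parallel composition is the product
construction. For sequential composition, take the product, put the registers of
the first machine on level~1 and those of the second on level~2, and apply
Lemma~\ref{lem:copies}.

\subsection{Single-use Mealy machines $\subseteq$ Compositions of primes}

Homomorphisms can duplicate tracks, so a composition of primes can keep its input
and \emph{annotate} it with the results of other compositions. It can also move
data:

\begin{claim}\label{cl:deliver}
Suppose that some positions \emph{send} an element of a polynomial set, and some
positions (possibly the same) \emph{receive}. A composition of primes can
annotate each receiver with the last element sent strictly before it, unless that
element has already been received.
\end{claim}
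\begin{proof}
A finite machine carries the tag and counts the senders modulo two. Each
coordinate is carried by two atom propagations, one for the odd senders and one
for the even senders.
\end{proof}

Fix a machine $\M$. Let $d$ be the largest number of registers in a control
state. Call a control state \emph{full} if it has $d$ registers, and let $n$ be
the number of full states. The proof is by lexicographic induction on $(d,n)$,
for all machines and alphabets at once.

If $d=0$, then a homomorphism computes the transformation of control states
induced by each letter, a finite machine computes the current control state, and
a second homomorphism computes the output.

Let $d>0$. We split $\M$ into three layers: a finite machine that tracks one full
state called the \emph{hole}, several \emph{speculators} with fewer than $d$
registers, and a \emph{resolver} with only $n-1$ states that have $d$
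registers.\footnote{Tracking a state that the machine avoids is the idea of the
classical permutation-reset decomposition \cite{Zei67,Gin68}. Here the machine
may enter the hole, but only by loading a new atom.}

\subsubsection*{The hole}

Let $a$ be a letter and $q$ a full state. If some step from $q$ on $a$ loses no
register, then it tests no register. It is therefore taken for all register
contents, and it ends in a full state, which we denote by $q\cdot a$. In this way
$a$ determines, definably, a partial map on the full states. If this map is a
bijection, we call $a$ a \emph{permutation}. Otherwise we call $a$ a
\emph{reset}, and we let $m_a$ be the first full state outside the image of the
map.

\begin{claim}\label{cl:fresh}
A step on a reset $a$ that ends in $m_a$ fills some register from $a$.
\end{claim}
\begin{proof}
Otherwise $d$ registers survive. The step then starts in a full state $q$ and
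loses nothing, so $q\cdot a=m_a$.
\end{proof}

Initially the hole is an arbitrary full state. A permutation $a$ changes the hole
from $m$ to $m\cdot a$, and a reset $a$ changes it to $m_a$. A homomorphism and a
finite machine annotate every position with the holes before and after it.

Cut the input after every reset, and call the pieces \emph{phases}. Once $\M$ is
in a full state, it reads no register until the reset that ends the phase. During
this time it is either always in the hole or never in the hole.

\subsubsection*{The speculators}

For every non-full control state $q$ and every guess $\gamma$ we build a machine
$\mathcal S_{q,\gamma}$. At the beginning of each phase it starts the symbolic
run of $\M$ from $q$ with guess $\gamma$. It keeps the known atoms in registers,
and everything else in its control state. In each step it outputs the known atoms
that are lost. It stops when the symbolic run enters a full state, or when the
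reset arrives; it does not execute the reset. On stopping, it outputs its whole
symbolic state as a \emph{final report}, erases its registers, and waits for the
next phase.

This machine is single-use and has fewer than $d$ registers. By induction it is a
composition of primes. We annotate the input with the outputs of all speculators.
Using Claim~\ref{cl:deliver}, we also annotate every reset with the final reports
of its phase and with the previous reset letter.

\subsubsection*{The resolver}

The resolver reads the annotated word and simulates $\M$ step by step. Some
registers of $\M$ are \emph{delegated}: the resolver does not store their values,
and takes them from the annotation when it needs them. What is delegated depends
on the control state $q$ of $\M$ at the beginning of the phase.
\begin{enumerate}
\item \textbf{$q$ is full and is not the hole.} Nothing is delegated. Until the
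reset, $\M$ stays among the $n-1$ full states other than the hole. The control
state of the resolver is just the number of the current state among these. The
hole, which is needed to decode this number, is in the annotation.

\item \textbf{$q$ is the hole.} The initial state is not full, so a reset
precedes the phase. By Claim~\ref{cl:fresh}, some register was filled from that
letter. One such register is delegated. It is not read before the next reset,
where the previous reset letter is available.

\item \textbf{$q$ is not full.} The resolver stores only the atoms present at the
beginning of the phase, that is, the values of the unknowns. Every atom loaded
from a permutation is delegated. The resolver remembers $q$ and the answers to
the open tests so far.

To simulate a step on a permutation from a non-full state, it walks down the
decision tree of $\M$. Take any $\gamma$ that extends the answers obtained up to
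the current node. Then $\mathcal S_{q,\gamma}$ reaches the same node with the
same known atoms. The known atoms tested at this node are lost in its step, and
so they appear in its output. Hence the resolver can evaluate the test. At a
leaf, it obtains the output letter in the same way.

Steps on permutations from full states read no registers. At the reset, all
delegated values are in the final report of any $\mathcal S_{q,\gamma}$ whose
guess extends the answers.
\end{enumerate}
In cases 2 and 3, the control state of the resolver also records the control
state of $\M$, which registers are delegated, and where in the annotation their
values will be found.

In all three cases, the whole state of $\M$ is available at the reset. The
resolver executes this step, and then passes to the case required for the next
phase. It reads a stored value only when $\M$ loses that value, so it is
single-use. In cases 2 and 3 it has fewer than $d$ registers, and case 1 has
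$n-1$ control states. By induction, the resolver is a composition of primes. This
completes the proof of Theorem~\ref{thm:kr}.

\section{An algebraic model for single-use Mealy machines}

In this section we characterise single-use machines by semigroups. We begin with
two kinds of atoms, and pass to arbitrary atoms in Section~\ref{sec:generic}. The
\emph{ordered atoms} are $(\mathbb Q,<)$. \emph{Free atoms} are the Fra\"iss\'e
limit of a class of finite structures, over a finite relational signature, that
is closed under free amalgamation. Examples are the equality atoms, the random
graph, and the \emph{generic atoms} $\U_\tau$, which are the limit of all finite
$\tau$-structures.

Supports, equivariance and orbit-finiteness refer to the automorphism group of
$\A$, as in \cite{BKL14}. An \emph{$\alpha$-orbit} is an orbit under the
automorphisms that fix $\alpha$ pointwise. We write $\supp(x)$ for the least
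support, which exists by Lemma~\ref{lem:supp} below.

\begin{definition}[\cite{Ste24}]
A \emph{local semigroup transduction} consists of an orbit-finite semigroup $S$
with an equivariant product, and equivariant functions $h:\Sigma\to S$ and
$\lambda:S\to\Gamma$ such that
\[ \lambda(xey)=\lambda(\pi(x)ey) \]
whenever $x,e,y\in S$, $e=ee\in yS$, and $\pi$ is an automorphism that fixes
$\supp(e)$ pointwise. Its $i$-th output letter on $a_1\cdots a_n$ is
$\lambda(h(a_1)\cdots h(a_i))$.
\end{definition}

The semigroup has \emph{finite $\J$-height} if its strict chains in the infix
order have bounded length.

\begin{theorem}\label{thm:alg}
Over ordered or free atoms, and for polynomial alphabets, single-use Mealy
machines compute exactly the local semigroup transductions of finite
$\J$-height. Over free atoms, every orbit-finite semigroup has finite
$\J$-height.
\end{theorem}

\subsection{Ordered and free atoms}

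Both kinds of atoms are homogeneous. So $\A^k$ has finitely many orbits, and
finitely many tests determine the orbit of a tuple.

Let $\alpha\subseteq W$ be finite sets of atoms. A tuple $\bar g$ is
\emph{independent of $W$ over $\alpha$} if it avoids $W\setminus\alpha$ and:
\begin{itemize}
\item for ordered atoms: each atom of $\bar g$ outside $\alpha$ is smaller than
all atoms of $W\setminus\alpha$ in its $\alpha$-orbit;
\item for free atoms: no relation holds on a tuple from $\bar g\cup W$ that meets
both $\bar g\setminus\alpha$ and $W\setminus\alpha$.
\end{itemize}
Density, respectively free amalgamation, gives the following
property.\footnote{It is a one-sided form of the stationary independence of
\cite{TZ13}.}
\begin{quote}
$(\ast)$ In each $\alpha$-orbit of tuples, those independent of $W$ over $\alpha$
form exactly one $W$-orbit. They are also independent of every set between
$\alpha$ and $W$.
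\end{quote}
In particular, an atom outside $\alpha$ has an infinite $\alpha$-orbit. So
equivariant functions between polynomial sets create no atoms, and are definable.

\begin{lemma}\label{lem:supp}
Every finitely supported element has a least support.
\end{lemma}
\begin{proof}
For ordered atoms see \cite{BKL14}. For free atoms, let $\alpha$ and $\beta$
support $x$. We show that $\gamma=\alpha\cap\beta$ does too. Enumerate $\alpha$
as $\bar a$ and put $F(\pi\bar a)=\pi x$. Choose $\pi$ fixing $\beta$ so that
$\pi\bar a$ is independent of $\alpha\cup\beta$ over $\beta$. Then
$F(\pi\bar a)=F(\bar a)$, and $\pi\bar a$ is independent of $\alpha$ over
$\gamma$. By $(\ast)$, $F$ agrees on any two tuples from the $\gamma$-orbit of
$\bar a$ of which one is independent of the other over $\gamma$. Any two tuples
in this orbit have a third one independent of both, so $F$ is constant on it.
\end{proof}

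A machine \emph{stores} an element $s$ of an orbit-finite set by keeping an
enumeration $\bar s$ of $\supp(s)$ in registers, and the orbit of $(\bar s,s)$ in
its control state. Equivariant operations on stored elements are definable.

Let $S$ be an orbit-finite semigroup. A finite set supports only finitely many of
its elements, so every element has an idempotent power. Therefore the following
standard facts about Green's relations apply \cite{RS09}. We write $R(s)$ and
$L(s)$ for the classes of $s$.
\begin{itemize}
\item $\gR$ is a left congruence and $\gL$ is a right congruence.
\item If $st$ is $\J$-equivalent to $s$ then $st\gR s$, and if it is
$\J$-equivalent to $t$ then $st\gL t$. If both hold, then $L(s)\cap R(t)$
contains a unique idempotent.
\item Inside a $\J$-class, every $\gR$-class meets every $\gL$-class.
\end{itemize}

\begin{lemma}\label{lem:hclass}
For every $s\in S$ we have
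$\supp(s)\subseteq\supp(R(s))\cup\supp(L(s))$.\footnote{For equality atoms this
is known from \cite{CLP15}.}
\end{lemma}
\begin{proof}
Let $\beta$ be the right-hand side and $H=R(s)\cap L(s)$. For $x,y,z\in H$, write
$x=vy$ and $z=yu$ with $u,v\in S^1$, and put $[x,y,z]=xu=vz$. This element of $H$
does not depend on $u$ and $v$, so the operation is equivariant. If $t=[x,y,z]$,
then $x=[t,z,y]$ and $z=[y,x,t]$.

Choose $x\in H$ that maximises $m=|\supp(x)\setminus\beta|$. Choose $y,z$ in its
$\beta$-orbit so that the three supports are pairwise disjoint outside $\beta$.
By the two equations, $\supp(t)$ contains the $m$ atoms of $x$ and the $m$ atoms
of $z$ outside $\beta$. Thus $2m\le m$.
\end{proof}

We can already prove the second sentence of Theorem~\ref{thm:alg}. Free
amalgamation classes have the extension property for partial automorphisms: each
member is contained in a finite member in which all its partial automorphisms
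extend to automorphisms \cite{HO03,SS20}. Hence if $s$ and $t$ are in the same
orbit, there is an automorphism $\sigma$ with $\sigma s=t$ and $\sigma^rs=s$ for
some $r\geq1$. If $s$ is an infix of $t$, then each of
$s,\sigma s,\dots,\sigma^rs$ is an infix of the next, so $t$ is an infix of $s$.
A strict chain therefore meets each orbit at most once.

\subsection{Single-use Mealy machines $\subseteq$ Local semigroup transductions}
\label{sec:tosemigroup}

Take a strict machine. As in \cite{Ste24}, let $S$ be the set of all functions
$Q\to Q\times\Gamma$ given by strict decision trees that may use atoms as
constants. The product $st$ applies $s$, discards the output letter, and applies
$t$. Tests without registers can be removed, so the trees have bounded depth and
$S$ is orbit-finite. Let $h(a)$ be the transition on $a$, and let $\lambda(s)$ be
the letter that $s$ outputs on the initial state. This defines the same function
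as the machine. We say that a branch \emph{passes} the registers that occur in
its leaf.

\begin{lemma}
The function $\lambda$ satisfies the locality equation.
\end{lemma}
\begin{proof}
In any tree for $e\in S$, the branch of a state $c$ passes a register if and only
if changing this register alone gives infinitely many results. So the finite set
of constants in reachable leaves depends only on the function $e$. It is
therefore contained in $\supp(e)$.

Let $e=ee=yy'$, and let $c$ be the state reached from the initial one by $xe$.
Then $e$ leads from $c$ to $c$. Call a register of $c$ \emph{foreign} if its
value is outside $\supp(e)$. In the composition of the trees for $y$ and $y'$,
each foreign register of the resulting state must be filled from a different
foreign register of $c$. So all foreign registers survive, and $y$ neither tests
nor outputs them. The state reached by $\pi(x)e=\pi(xe)$ is $\pi c$, which
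differs from $c$ only in foreign registers. Thus $y$ outputs the same letter on
both.
\end{proof}

\begin{lemma}
The semigroup $S$ has finite $\J$-height.
\end{lemma}
\begin{proof}
It suffices to show that if $\pi s=usv$ with $u,v\in S^1$, then $\pi s$ is an
infix of $s$.

A \emph{flat} is a subset of $Q\times\Gamma$ obtained by fixing the tag and some
coordinates, and leaving the others \emph{free}. Its \emph{dimension} is the
number of free coordinates. A flat covered by finitely many flats is contained in
one of them. Passed registers are not tested, so the image of a reachable branch
is a flat. The image $X(t)$ of any $t\in S$ is thus a finite union of flats.

Observe that $X(t)\subseteq X(t')$ implies $t\in St'$. Indeed, the flat of each
reachable branch of $t$ lies in the flat of some branch of $t'$. Change the leaf
of $t$ to a state that sends $t'$ along this branch: fill the registers that $t'$
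passes with the required entries of the old leaf, and the others with suitable
constants.

Put $X=X(s)$, and let $S^1$ act on $Q\times\Gamma$ from the right, with elements
of $S$ ignoring the letter. We have $\pi X\subseteq Xv$. By the observation, it
is enough to find $v'\in S^1$ with $(\pi X)v'=X$.

For a flat $F$, either all its points follow one branch of $v$ that passes all
free coordinates, or $Fv$ is covered by finitely many flats of smaller dimension.
We claim that $v$ maps the maximal flats of $X$ of dimension $k$ one-to-one onto
those of $\pi X$. This follows by downward induction on $k$. A maximal flat $G$
of $\pi X$ of dimension $k$ lies in $Fv$ for some maximal flat $F$ of $X$. If
$F$ had a larger dimension, then $Fv$ would be a flat of $\pi X$ larger than $G$.
So $F$ has dimension $k$ and $Fv=G$. Since $X$ and $\pi X$ have equally many
maximal flats of dimension $k$, the claim follows. In particular $Xv=\pi X$.

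Hence $F\mapsto\pi^{-1}(Fv)$ permutes the maximal flats of $X$. Following the
passed coordinates gives a partial injection on the pairs (maximal flat,
coordinate). Choose $r\ge1$ such that the $r$-th power of the permutation is the
identity, and that of the partial injection is a partial identity. Let
\[ V=v\cdot\pi(v)\cdots\pi^{r-1}(v). \]
Then $V$ maps each maximal flat $F$ onto $\pi^rF$ along a single branch, and
every passed coordinate stays in its place. So a passed coordinate that is not
free holds an atom fixed by $\pi^r$. Obtain $V'$ from $V$ by applying $\pi^{-2r}$
to the constants in the leaves, but not to those in the tests. Then
$FV'=\pi^{-r}F$, and so $(\pi X)\,\pi(V')=\pi^{1-r}X$. We can take
$v'=\pi(V')\cdot\pi^{1-r}(v)\cdots\pi^{-1}(v)$.
\end{proof}

\subsection{Local semigroup transductions $\subseteq$ Single-use Mealy machines}

Fix $(S,h,\lambda)$ of finite $\J$-height. The \emph{depth} of $s\in S$ is the
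length of the longest strict chain of infixes that ends in $s$. Let $D$ be the
largest depth. An infix of $s$ has at most the depth of $s$, with equality only
if it is $\J$-equivalent to $s$. We describe a stack algorithm, and then
implement it by a composition of two machines.\footnote{The stack plays the role
of the splits of \cite{Col07} and of the monotone splits of \cite{Ste24}. Keeping
only an orbit of the distant past follows the core ancestor sequences of
\cite{Ste24}.}

\subsubsection*{The stack}

The stack holds \emph{entries} $t_1,\dots,t_m\in S$, from bottom to top, whose
product is the product of the input read so far. Their depths strictly decrease,
and $t_jt_{j+1}\gR t_j$. On a letter $a$, set the \emph{carry} $c$ to $h(a)$ and
do the following:
\begin{enumerate}
\item While there is a top entry $t$ and $tc\gR t$ fails, \emph{pop} $t$ and
replace $c$ by $tc$. The new carry is strictly deeper than $t$.
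\item If there is now a top entry $t$ of the same depth as $c$, \emph{extend} it
to $tc$. Otherwise \emph{push} $c$.
\end{enumerate}
The invariants are preserved because $\gR$ is a left congruence. Each entry has
the form $t=c_0c_1\cdots c_r$, where $c_0$ was pushed and the other factors come
from extensions. We have $t\gR c_0$ and $t\gL c_r$.

\begin{claim}\label{cl:visits}
From one change of an entry to the next, the carry reaches it in at most $D$
steps.
\end{claim}
\begin{proof}
A carry that reaches the entry and does not change it is pushed directly above
it. The next carry arrives only when this new entry is popped, so it is strictly
deeper.
\end{proof}

\subsubsection*{Computing the products}

\begin{lemma}\label{lem:stack}
There is a single-use machine that maintains the stack, so that the product of
the stack is a definable function of its state. In each step it outputs the
number of pops, the kind of the last operation, the final carry and, after an
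extension, the previous last factor of the extended entry.
\end{lemma}
\begin{proof}
For an entry $t=c_0\cdots c_r$, the machine stores $c_0$ and, separately, $c_r$.
Since $tc\gL c_rc$, the factor $c_r$ is enough to decide whether $tc\gR t$. The
difficulty is to recover $t$ when it is popped, without reading $c_0$ at every
extension. For this we replace $c_0$ by an element whose extra atoms need not be
stored.

Let $W$ be the set of atoms in the input word, let $J$ be the $\J$-class of $t$,
and let $\alpha=\supp(J)$. The set $\alpha$ is contained in the support of every
element and every $\gR$-class of $J$. Move $R(c_0)$ by an automorphism fixing
$\alpha$ to a class $R\subseteq J$ whose support, enumerated as $\bar g$, is
independent of $W$ over $\alpha$. Choose $z_0\in R\cap L(c_0)$ and put
$z_i=z_0c_1\cdots c_i$. Then $z_i\gL c_0\cdots c_i\gL c_i$, and hence
$z_i\in R\cap L(c_i)$. By Lemma~\ref{lem:hclass}, $z_i$ is supported by
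$\bar g\bar c_i$. The control state keeps the orbits of
\[ (\bar g,\bar c_0,z_0)\qquad\text{and}\qquad(\bar g,\bar c_r,z_r). \]
The atoms common to $\bar g$ and $\bar c_i$ are exactly those of $\alpha$. So by
$(\ast)$, for any tuple $\bar a$ from $W$, the orbits of $(\bar g,\bar c_i)$ and
$(\bar c_i,\bar a)$ determine the orbit of $(\bar g,\bar c_i,\bar a)$. This is
enough for all three operations:
\begin{itemize}
\item \textbf{Push.} Pick from a finite table an orbit of $(\bar g,\bar c_0,z_0)$
as above, but with $\bar g$ only required to be independent of $\bar c_0$. By
$(\ast)$, it is also realised by a tuple independent of $W$.
\item \textbf{Extension by $c$.} Compute the orbit of $(\bar g,\bar c_r,\bar c)$.
It determines the orbit of $(\bar g,\bar c,z_rc)$.
\item \textbf{Pop.} Compute the orbit of $(\bar g,\bar c_0,\bar c_r)$. It
determines the joint orbit of these tuples with $c_0,z_0,z_r$. We have $t=uz_r$
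for every $u\in S^1$ with $uz_0=c_0$, so we also know the orbit of
$(\bar c_0,\bar c_r,t)$. By Lemma~\ref{lem:hclass}, $\bar c_0\bar c_r$ supports
$t$, so this recovers $t$.
\end{itemize}
Let the level of a register be the depth of its entry. Values are copied only
from popped entries to deeper ones. The tuple for $c_0$ is read once, and the
tuple for $c_r$ is read in at most $D$ steps by Claim~\ref{cl:visits}. So
Lemma~\ref{lem:copies} applies.
\end{proof}

\subsubsection*{Computing the outputs}

The second machine reads the output of the first. For each entry $t_j$ it keeps a
tuple $\bar b_j$ and a $\bar b_j$-orbit $O_j\subseteq S$. The latter is finite
information, namely the orbit of $(\bar b_j,p)$ for $p\in O_j$. The invariant is
\begin{equation}\label{eq:inv}
\lambda(py)=\lambda(t_1\cdots t_jy)\quad
\text{for all $p\in O_j$ and all $y\in S^1$ with $t_jy\gR t_j$.}
\end{equation}
With $y=1$, this says that $\lambda$ is constant on the top orbit $O_m$ and
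equal to the required output. The output is therefore definable from $\bar b_m$.

A pop discards the data of the entry. The other two operations use an arbitrary
element $p$ of an existing orbit. The machine chooses it by looking up, in a
finite table, some joint orbit of $p$ and the tuples involved.
\begin{itemize}
\item \textbf{Push of $c$.} On the empty stack take $\bar b_1=\bar c$ and
$O_1=\{c\}$. Above $t_j$, take $\bar b_{j+1}=\bar b_j\bar c$, and let $O_{j+1}$
be the $\bar b_{j+1}$-orbit of $pc$ for some $p\in O_j$. All its elements have
the form $p'c$ with $p'\in O_j$. If $cy\gR c$ then $t_jcy\gR t_jc\gR t_j$, so
\eqref{eq:inv} is inherited.

\item \textbf{Extension of $t_j$ by $c$.} Let $c_r$ be the previous last factor.
The new tuple is $\bar c_r\bar c$, and the new orbit is the
$\bar c_r\bar c$-orbit of $pc$ for some $p$ in the old $O_j$. The idempotent
$e\in L(c_r)\cap R(c)$ is unique, so $\bar c_r\bar c$ supports it. Also $ec=c$.
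Suppose that $t_jcy\gR t_jc$. Since $t_jcy\gL cy$, we get $cy\gR c\gR e$, and so
$e\in cyS$. For every $\pi$ fixing $\bar c_r\bar c$, locality and the old
invariant give
\[ \lambda(\pi(pc)y)=\lambda(\pi(p)\,e\,cy)=\lambda(p\,e\,cy)
   =\lambda(t_1\cdots t_jcy). \]
\end{itemize}
The tuples have bounded length because $m\le D$. Values are copied only to
shallower entries, and by Claim~\ref{cl:visits} each is read a bounded number of
times. So Lemma~\ref{lem:copies} applies, with the levels in the reverse order.
This completes the proof of Theorem~\ref{thm:alg}.

\subsection{Arbitrary atoms}\label{sec:generic}

Let $\A$ be arbitrary, and let $\tau$ be a finite set of its relations other than
equality. Every word over $\A$ has a copy over $\U_\tau$ with the same equalities
and $\tau$-relations between its atoms. This copy is unique up to automorphism.
An equivariant function on words over $\U_\tau$ creates no atoms, so it
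\emph{induces} a function on words over $\A$, and likewise for languages. A
machine that tests only $\tau$ and equality runs in the same way on a word and on
its copy. Since every machine tests finitely many relations,
Theorem~\ref{thm:alg} gives:

\begin{corollary}\label{cor:generic}
Over every relational structure, single-use Mealy machines compute exactly the
functions induced by local semigroup transductions over $\U_\tau$, where $\tau$
ranges over finite sets of relations of the structure.
\end{corollary}

\subsection{Two assumptions that cannot be dropped}

\begin{example}[Finite height]\label{ex:max}
Over ordered atoms, take the input alphabet $\A+{\dashv}$. Consider the function
that outputs, at the first $\dashv$, the largest preceding atom if there is one,
and outputs $\epsilon$ everywhere else. It is defined by the semigroup with
elements $a$, $a{\dashv}$, $\dashv$ and $\bot$, where atoms are multiplied by
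$\max$, and $\bot$ stands for words in which something follows $\dashv$. It is
local: if $y$ contains $\dashv$ then so does $e$, and thus both sides of the
equation are always $\epsilon$.

Suppose that a strict machine with $d$ registers computes this function. Give it
$2^k-1$ atoms followed by $\dashv$, where the $i$-th atom is the exponent of $2$
in $i$. A position with value $l<k-1$ must be compared to another position with
value at least $l$. Otherwise we could raise it above the maximum without
changing the run. That other position is at distance at least $2^l$. There are
$2^{k-1-l}$ positions with value $l$, and a test serves at most two positions. So
the distances spanned by tests sum to at least $(k-1)2^{k-2}$. But a test at
distance $\ell$ consumes a value that has occupied a register for at least $\ell$
steps, so the sum is at most $d2^k$. For large $k$ this is a contradiction.
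\end{example}

\begin{example}[Polynomial alphabets]\label{ex:nonpoly}
Problem~4 of \cite{Ste24} asks, for equality atoms, whether local semigroup
transductions over all orbit-finite alphabets decompose into primes, if
equivariant homomorphisms and single-use propagation are allowed for all
orbit-finite sets. They do not. Let
\[ \Sigma=\Gamma=S=\A^{(2)}+\tbinom{\A}{2}+\{\bot\} \]
consist of the ordered and the unordered pairs of distinct atoms, and $\bot$. Put
$st=s$ if $\supp(s)=\supp(t)$, and $st=\bot$ otherwise. Let $h$ and $\lambda$ be
the identity. If $\pi$ fixes $\supp(e)$ pointwise then $\pi(x)e=xe$, so the
transduction is local. It maps
\[ (a,b)\,\{a,b\}^n\quad\text{to}\quad (a,b)^{n+1}. \]
Count the positions whose letter is changed by the transposition of $a$ and $b$.
No prime increases this count, in either direction of propagation. So a
composition of primes increases it by at most a constant factor, whereas our
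function takes it from $1$ to $n+1$.
\end{example}

\section{Rational transductions}

Return to arbitrary atoms. A function is \emph{rational} if it is a sequential
composition of left-to-right and right-to-left single-use Mealy machines. Over
equality atoms, these are the local rational semigroup transductions
\cite[Theorem~14]{Ste24}. Let $\mathtt{last}$ be the function that marks the last
position. The following is a single-use version of the Elgot--Mezei theorem
\cite{EM65}.

\begin{theorem}\label{thm:em}
Every rational function has the form $r\circ l\circ\mathtt{last}$, where $l$ is a
left-to-right and $r$ a right-to-left single-use Mealy machine. Some rational
functions are not compositions of two single-use Mealy machines, whatever their
directions.
\end{theorem}
\begin{proof}
For the second sentence, take the function on $\A^*$ that swaps the first and the
last letter. It is rational by Claim~\ref{cl:deliver}, and it clearly needs both
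directions. Suppose that it equals $r\circ l$. The last output letter of $r$
depends only on the last output letter of $l$. So on a word of distinct atoms,
$l$ must output the first atom at every position, which a single-use machine
cannot do. The other order is symmetric.

For the first sentence, assume that the last position is marked on a track that
all functions preserve. Apply Theorem~\ref{thm:kr}, the classical Krohn--Rhodes
theorem \cite{KR65}, and the identity
$f\times g=(f\times\id)\circ(\id\times g)$. They show that every right-to-left
machine is a sequential composition of homomorphisms and functions $p\times\id$,
where $p$ is one of:
\begin{enumerate}
\item right-to-left atom propagation;
\item the function on $\{0,1,\epsilon\}^*$ that outputs the nearest
non-$\epsilon$ letter strictly to the right, or $\epsilon$ if there is none;
\item the function that outputs suffix products in a finite group.
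\end{enumerate}
Machines of one direction are closed under composition. By induction on the
number of factors, it is thus enough to write $\M\circ(p\times\id)$ as
$r\circ l$, for every left-to-right $\M$.

Divide the input into \emph{segments}, each with a \emph{secret}. In the first
two cases, a segment starts at the first position and at each non-$\epsilon$
letter of the track of $p$. Its secret is the first non-$\epsilon$ letter after
it, or $\epsilon$ if there is none. In the third case the word is one segment,
and the secret is its product. Given the secret, the outputs of $p$ in the
segment can be computed from left to right with finite memory. If the secret is
an atom, it is output at most at the first position of the segment. A
left-to-right machine learns the secret at the position after the segment or at
the marked position. We say that the segment is \emph{closed} there.

During a segment, $l$ keeps untouched the register values that $\M$ had at its
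start. For every tag of the secret and every guess, it performs the symbolic run
of $\M$ in which these values and the atom of the secret are unknowns. The secret
enters only in the first step, so boundedly many steps test or output an unknown.
Each symbolic run saves its open tests, with the known atoms in them, in extra
registers. At every position, $l$ outputs the symbolic output letters of all the
runs.

When the segment is closed, $l$ finds the true guess. It evaluates the first open
test, which is common to all runs with the true tag. It then evaluates the second
open test of a run that agrees with the answer, and so on. These are tests that
$\M$ really performs, so they read only unknowns that $\M$ loses. From the true
run, $l$ obtains the state of $\M$ at the end of the segment. It outputs the
secret, the true guess and the values of the lost unknowns, and discards the
other runs. Put the working registers of the symbolic runs on level~1, and the
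saved tests and kept values on level~2. Each value is read in at most one step,
so Lemma~\ref{lem:copies} applies.

The machine $r$ carries the information from the closing position leftwards
through the segment. At each position it selects the true symbolic letter and
fills in the unknowns. Each value is needed in boundedly many steps, so
Lemma~\ref{lem:copies} applies again.
\end{proof}

\section{Two-way transductions}

A \emph{two-way single-use machine} runs on ${\vdash}w{\dashv}$, starting at
$\vdash$. Its steps are as in Definition~\ref{def:mealy}, except that each step
outputs at most one letter and moves the head left or right. It finishes by
leaving the word on the right. A \emph{transducer} is required to finish on every
input. An \emph{automaton} accepts if it finishes in an accepting control state.
A \emph{one-way automaton} is a Mealy machine without output, with a definable
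set of accepting states.

As in \cite{Ste24}, the \emph{two-way primes} are: definable letter-to-word
homomorphisms; functions $p\times\id$ for a prime $p$; appending an end marker;
and the two functions that reverse, respectively duplicate, each
$\#$-separated block.

\begin{theorem}\label{thm:two}
Over every relational structure of atoms:
\begin{enumerate}
\item One-way and two-way single-use automata recognise the same languages,
namely those induced by orbit-finite monoids over the structures $\U_\tau$. Over
ordered or free atoms, these are the languages recognised by orbit-finite monoids
of finite $\J$-height.
\item Two-way single-use transducers compute exactly the sequential compositions
of two-way primes. In particular, they are closed under composition.
\end{enumerate}
\end{theorem}

Here monoids recognise languages through equivariant morphisms and accepting
sets. Fix a two-way machine, and let $\tau$ be the set of relations that it
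tests. By Section~\ref{sec:generic}, we may analyse it over $\U_\tau$.

\subsection{Two-way automata $\subseteq$ One-way automata}

The \emph{behaviour} $b_u$ of a word $u$ lists, for each side of entry and each
control state, the tree of all symbolic runs through $u$.\footnote{This is the
construction of \cite{She59}. Its use with the single-use restriction comes from
\cite{BS20}.} Inner nodes are the open tests, with known atoms as constants. A
leaf either gives the side of exit and the symbolic state, or says that the run
loops. The trees have bounded depth. A symbolic run through $uv$ alternates
between branches of $b_u$ and $b_v$, so these two determine $b_{uv}$. Behaviours
therefore form an orbit-finite monoid over $\U_\tau$, which has finite
$\J$-height by Theorem~\ref{thm:alg}.

By Lemma~\ref{lem:stack}, every language recognised by an orbit-finite monoid of
finite height is recognised by a one-way automaton. One-way automata are a
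special case of two-way automata, and over ordered or free atoms they give
monoids of finite height by Section~\ref{sec:tosemigroup}. This proves the first
item.

\subsection{Two-way transducers $\subseteq$ Compositions of primes}

Consider a finishing run, and a cut that splits the marked input as $uv$. The
states in which the run crosses the cut contain only constants from $b_u$ and
$b_v$, and none repeats in the same direction. So every interval of positions is
visited a bounded number of times. The \emph{shape} of the run annotates each
position with the chronological list of its visits, each given by the side of
entry, the side of exit and the output.

\begin{lemma}\label{lem:shape}
Some rational function maps every marked input on which the run finishes to the
shape of the run.
\end{lemma}

The lemma implies the inclusion. Rational functions are compositions of two-way
primes by Theorem~\ref{thm:kr}, since a right-to-left machine is a left-to-right
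one between two reversals. Both markers can be added by primes. Finally, by
\cite[Section~4.2.1]{Ste24}, for each bound on the number of visits there is a
composition of two-way primes over equality atoms that maps every shape to the
output of its run. It tests only equality, so it works over $\A$.

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
We build a factorisation forest in the style of \cite{Sim90}, and then traverse
it from the root. Data about a block is kept at its last position. It is passed
between neighbouring blocks, or between the two ends of a block, by
Claim~\ref{cl:deliver} and its mirror image. The behaviours of all blocks of a
marked partition are computed by restarting the machine of Lemma~\ref{lem:stack}
in each block. The depth of a block is the depth of its behaviour.

\smallskip\noindent\textbf{The forest.}
Start with the partition into single positions, and perform rounds
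$l=1,\dots,D$. Before round $l$, either there is one block or all blocks have
depth at least $l$. First merge each maximal sequence in which all blocks, and
all concatenations of two neighbours, have depth exactly $l$. Call this a
\emph{smooth merge}. Any two adjacent blocks now have a concatenation of depth
greater than $l$. Next, if there are at least two blocks, merge them in pairs,
with a triple at the end if necessary. After round $D$, one block is left.

\smallskip\noindent\textbf{Contexts.}
The \emph{context} of a block is the chronological list of the visits to it. Each
visit is given by its side and state of entry, where the registers that survive
the whole visit are left blank. Contexts form a polynomial set. Blank registers
are neither tested nor output during the visit, so the contexts of single
positions determine the shape. The context of the whole word is known. It remains
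to compute the contexts of $I_1,\dots,I_n$ from that of their merge $I$.

If $n\le3$, simulate each visit to $I$ using the behaviours of the parts. The
blank registers survive each visit to a part, so their values are never needed.
This is a definable function.

\smallskip\noindent\textbf{Smooth merges.}
Here $b_{I_jI_{j+1}}\gR b_{I_j}$ and $b_{I_jI_{j+1}}\gL b_{I_{j+1}}$. Call a
branch \emph{crossing} if it enters on the left and exits on the right. We claim
that a crossing branch of $b_{I_j}$, continued in $I_jI_{j+1}$, also exits on the
right, with no further open tests and no further loss of unknowns. Indeed,
$b_{I_jI_{j+1}v}=b_{I_j}$ for some word $v$. An extra open test, a lost unknown, a
loop or an exit on the left could not be undone by appending $v$.

Consider a visit to $I$ from the left; visits from the right are symmetric. It
begins with a visit to $I_1$, whose branch and blanked state are definable from
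$b_{I_1}$ and the context of $I$. If this branch is not crossing, the visit ends.
Otherwise, let \emph{stage $j$} be the part of the visit between its first exit
to the right from $I_j$ and its first exit to the right from $I_{j+1}$. Stage $j$
starts at the leaf of a crossing branch $\beta_j$ of $b_{I_j}$. By the claim, it
stays inside $I_jI_{j+1}$, and all registers that hold unknowns in this leaf
survive it. Hence its visits to $I_j$ and $I_{j+1}$, with their blanked states,
and the branch $\beta_{j+1}$, are definable from $\beta_j$, $b_{I_j}$ and
$b_{I_{j+1}}$.

A branch is an address in a tree of bounded depth, so it is finite information.
Homomorphisms compute the finite maps $\beta_j\mapsto\beta_{j+1}$, and a finite
machine composes them. Doing this for each of the boundedly many visits to $I$,
and concatenating the lists in order, gives the context of every $I_j$.
\end{proof}

\subsection{Compositions of primes $\subseteq$ Two-way transducers}

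It suffices to precompose a transducer with one prime. We follow
\cite[Section~4.2.2]{Ste24}. Only the head movements and the way of obtaining the
current letter change, and the registers of the transducer are carried along
untouched.

For a homomorphism, remember the offset in the image of the current letter. For
the end marker and the two block functions, navigate using the separators. Finite
Mealy machines reduce to group prefixes and bit propagation by \cite{KR65}. A
group prefix can be updated in both directions. For bit and atom propagation,
obtain the propagated value by walking to the previous non-$\epsilon$ letter and
back, loading enough copies for one step. This completes the proof of
Theorem~\ref{thm:two}.

\section*{Further work}

\begin{description}
\item[1. An intrinsic algebraic model for all atoms.]
Theorem~\ref{thm:alg} uses semigroups over the given atoms, but covers only
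ordered and free atoms. For other structures we only have
Corollary~\ref{cor:generic}, which passes through $\U_\tau$.
\item[2. Deciding membership over ordered atoms.]
Theorem~\ref{thm:alg} asks for \emph{some} semigroup of finite height. We do not
know how to decide whether a given semigroup transduction has such a
presentation.
\item[3. Non-polynomial alphabets.]
Example~\ref{ex:nonpoly} shows that the primes proposed in \cite{Ste24} are not
enough. We leave open which further primes would be.
\end{description}

\end{document}
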